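\documentclass[12pt]{amsart}
\usepackage{amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thrm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbf i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bw}{\mathbf w}
\newcommand{\bs}{\mathbf s}
\newcommand{\dz}{\partial_{\bar z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

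\title[Grassmannians, mutations, and quotients of Coxeter groups]{Grassmannians, quiver mutations,\\ and quotients of Coxeter and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Barot--Marsh presentation of a Weyl group by a quiver has been extended to triangulated surfaces and to other quivers of finite mutation type. We extend it to all Grassmannian cluster algebras, which in general are neither mutation-finite nor acyclic. The group defined by the Coxeter and cycle relations of the initial quiver of $\mathrm{Gr}(m,m+l)$ satisfies the Coxeter relations of every quiver in the mutation class. The same holds for the braid version of the group, which is the fundamental group of the discriminant complement of the singularity $w^m+z^l$. This determines the cluster braid group of King and Qiu up to a central subgroup.
\end{abstract}

\maketitle
{\small
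\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}
\label{intro}

A cluster algebra is governed by a class of quivers related by mutations, and by a theorem of Fomin and Zelevinsky~\cite{FZ} the classes of finite type are labelled by Dynkin diagrams. Barot and Marsh~\cite{BM} discovered that the Weyl group can be read off from any quiver in such a class. One takes the Coxeter group of the underlying graph and adds a relation for each chordless oriented cycle. A mutation then amounts to conjugating some of the generators by the one at the mutated vertex.

Felikson and Tumarkin~\cite{FeTu1} carried this over to affine quivers, unpunctured surfaces and the exceptional mutation-finite quivers. Felikson, Shapiro and Tumarkin~\cite{FeSTu} treated punctured surfaces, using flips that create no loops. Braid versions are due to Grant and Marsh~\cite{GM} in finite type and to Qiu and Zhou~\cite{QZ} for unpunctured surfaces. King and Qiu~\cite{KQ} defined a \emph{cluster braid group} for every mutation class in terms of the whole exchange graph, and computed it for unpunctured surfaces; see~\cite{QZ2} for the punctured case.

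All these computations concern mutation-finite quivers, whose local shapes can be listed. If a class contains an acyclic quiver, then a root system is available instead, cf.~\cite{SpT}. In general there is neither, and each of infinitely many quivers may impose new relations.

\medskip

In this paper we solve the problem for the cluster algebras of Grassmannians. Let $Q_{m,l}$ be the standard initial quiver of $\mathrm{Gr}(m,m+l)$, a rectangular grid filled with oriented triangles. If $1/m+1/l<1/2$, its mutation class is infinite and contains no acyclic quiver. We show that the relations visible in $Q_{m,l}$ imply those of all the other quivers.

\begin{thrm}[Theorem~\ref{main}]
Let $2\le m\le l$. Let $B$ be the group with a generator for each vertex of $Q_{m,l}$, defined by the Artin relations of $Q_{m,l}$ and the triangle relations $(\mathrm{B}3)$. After any sequence of mutations, two of the mutated generators commute if their vertices are not joined, and satisfy the braid relation if their vertices are joined by a single arrow.

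Thus $B$ is the largest group which is a quotient of the Artin groups of all quivers in the class, compatibly with mutations. It is the fundamental group of the discriminant complement of $w^m+z^l$. The largest such quotient of all the Coxeter groups is given by the Barot--Marsh presentation of $Q_{m,l}$.
\end{thrm}

It follows that the cluster braid group of a Grassmannian is the quotient of this fundamental group by a central subgroup (Corollary~\ref{cbr}). The torsion-freeness theorem of~\cite{FeTu2} also extends to all these quivers (Corollary~\ref{torsion}).

The proof has two parts. We first realize every seed by a surface in $\C^2$ with Lagrangian discs attached, and every generator by a loop of surfaces. Each required relation then bounds a disc of symplectic surfaces (Proposition~\ref{realize}). This part relies on the theorem of Casals and Gao~\cite{CG} that Lagrangian disc surgeries~\cite{Y,STW} can be iterated indefinitely. We then push a disc of symplectic surfaces into the space of complex curves (Proposition~\ref{algebraize}). The fundamental group of the latter space was computed by L\"onne~\cite{Lo1,Lo2}, and the identification of $B$ with it is his theorem. Presentations of the same shape were studied for all positive braids in~\cite{BL}.

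The second part is a two-parameter version of the symplectic isotopy problem. For that problem see Siebert and Tian~\cite{ST} and the recent preprint~\cite{Iso}. We use no results from these papers, but we take from~\cite{ST} the idea of writing the Cauchy--Riemann equation for the coefficients of a polynomial.

\medskip

Section~\ref{prelim} collects the results we quote. In Section~\ref{groups} we define the groups and deduce the Main Theorem from the two propositions, which are proved in Sections~\ref{discs} and~\ref{curves}. Section~\ref{further} contains the corollaries and the questions that remain open.

\section{Quivers, discriminants and curve configurations}
\label{prelim}

Throughout, $2\le m\le l$, $n=(m-1)(l-1)$ and $\I=\sqrt{-1}$. Paths are composed from left to right.

\subsection{Quivers of Grassmannians}

A quiver without loops and $2$-cycles is encoded by the skew-symmetric matrix $(b_{ij})$, where $[b_{ij}]_+=\max(b_{ij},0)$ is the number of arrows $i\to j$. The mutation $\mu_k$ changes the sign of $b_{ij}$ if $k\in\{i,j\}$, and otherwise adds $[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+$ to it.

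The vertices of $Q_{m,l}$ are the pairs $i=(i_1,i_2)$ with $0<i_1<l$ and $0<i_2<m$. We put $|i|=i_1+i_2$. The arrows are
$$i\to i+(1,0),\qquad i\to i+(0,1),\qquad i+(1,1)\to i.$$
This is the mutable part of a seed of $\mathrm{Gr}(m,m+l)$, see~\cite{Sc}. An oriented path which changes direction has a chord, so all chordless oriented cycles are triangles.

\subsection{The discriminant complement}
\label{lonne-sec}

Let $\Pi$ be the local fundamental group of the complement of the discriminant in the base of a versal deformation of $w^m+z^l$. Let $U$ be the affine space of polynomials
$$w^m+z^l+\sum_{a/l+b/m<1}u_{ab}z^aw^b.$$
Weighted rescaling contracts $U$ to $w^m+z^l$, so a loop of smooth curves in $U$ defines an element of $\Pi$.

Fix a morsification $f=w^m+z^l-\alpha_1z-\alpha_2w-1$, where $\alpha_1,\alpha_2$ are small and of different orders of magnitude, and put $\Sigma_c=\{f=c\}$. We use the distinguished system of paths of Hefez and Lazzeri~\cite{HL} from $0$ to the critical values. It is the lexicographic product of two systems in one variable, cf.~\cite[Ch.~2]{AGV}, and is indexed by the vertices of $Q_{m,l}$. Identify $\Sigma_0$ with the curve $w^m+z^l=1$. Then the vanishing cycle $\gamma_i$ is the join of the pairs of consecutive roots of unity
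$$\{e^{2\pi\I(i_1-1)/l},e^{2\pi\I i_1/l}\}\quad\text{and}\quad\{e^{2\pi\I(i_2-1)/m},e^{2\pi\I i_2/m}\}.$$
With this numbering, the arguments of the paths at $0$ decrease in lexicographic order, because the counterclockwise monodromy of $z^l$ takes each root of unity to the next one. Let $t_i$ be the loop of curves $\Sigma_c$ which follows the $i$-th path and goes counterclockwise around its end.

\begin{theorem}[L\"onne {\cite[Theorem 9.2]{Lo1}, \cite{Lo2}}]
\label{lonne}
The group $\Pi$ is generated by the $t_i$, with the following defining relations: $t_it_j=t_jt_i$ if $i,j$ are not joined in $Q_{m,l}$; $t_it_jt_i=t_jt_it_j$ if they are joined; and one relation $t_jt_kt_it_j=t_kt_it_jt_k$ for each triangle, with its vertices $i,j,k$ suitably ordered.
\end{theorem}

\subsection{Curve configurations}

Following~\cite{CG}, a \emph{configuration} on an oriented surface is a collection of oriented simple closed curves $\gamma_i$ in general position whose classes form a basis of $H_1$. Its quiver has an arrow $i\to j$ for every positive intersection point of $\gamma_i$ with $\gamma_j$. Its potential is a signed sum over the convex polygons with coherently oriented sides. We call a configuration \emph{tight} if its quiver has no $2$-cycles. In that case $b_{ij}=\gamma_i\cdot\gamma_j$, and $\gamma_i$ meets $\gamma_j$ in exactly $|b_{ij}|$ points.

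The \emph{exchange} of a tight configuration at $k$ takes place in an annulus around $\gamma_k$. Each strand of a curve $\gamma_i$ with $b_{ik}>0$ is twisted once, so that the class of $\gamma_i$ becomes $\gamma_i+b_{ik}\gamma_k$, and $\gamma_k$ is reversed. A tangency of two curves is \emph{direct} if their orientations agree there.

\begin{theorem}[Casals--Gao {\cite[Section 2]{CG}}]
\label{cg}
Let $\cC$ be a tight configuration whose quiver with potential is non-degenerate in the sense of~\cite{DWZ}. The exchange of $\cC$ at any vertex $k$ can be deformed, by moving the curves without direct tangencies, to a configuration whose quiver with potential is the mutation at $k$ of that of $\cC$. In particular, the new configuration is again tight and non-degenerate.
\end{theorem}

\begin{lemma}
\label{pham}
The vanishing cycles can be isotoped to a configuration $\cC_{m,l}$ with the following properties.
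\begin{itemize}
\item[(a)] There is a closed complex $1$-form $\eta$ on $\Sigma_0$ with $\I\,\eta\wedge\bar\eta>0$, such that $\Re(e^{-2\pi\I|i|/3}\eta)$ vanishes along $\gamma_i$ and is positive on vectors pointing to its left.
\item[(b)] The configuration is tight and non-degenerate, and its quiver is $Q_{m,l}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v=z^l$ presents $\Sigma_0$ as a branched cover of the line with group $\Z/l\times\Z/m$. The $\gamma_i$ are lifts of the Pochhammer contour around $0$ and $1$, and the two generators of the group shift $i$ by $(1,0)$ and $(0,1)$.

The form $v^{-2/3}(1-v)^{-2/3}dv$ makes the $v$-sphere the double of an equilateral triangle. Represent the contour by the closed geodesic made of the six midlines. It has three double points, and the two lifts through such a point differ by the monodromy around the opposite vertex, which is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. So $\gamma_i$ and $\gamma_j$ meet once if $i$ and $j$ are joined, and are disjoint otherwise. The triangles of $Q_{m,l}$ correspond to lifts of the two central triangles. Let $\Gamma$ be the union of the curves and these lifts.

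The Euler characteristic of $\Gamma$ is $1-n$, and the $\gamma_i$ form a basis of $H_1(\Sigma_0)$. Hence $\Sigma_0$ is diffeomorphic to a regular neighborhood of $\Gamma$, by a map which is the identity near $\Gamma$. This neighborhood lifts to the $\Z^2$-cover of $\C\setminus\{0,1\}$. There the above form is single-valued, and each of the two generators multiplies it by $e^{2\pi\I/3}$. A constant multiple of it gives (a), for a suitable choice of orientations.

If $\gamma_i$ and $\gamma_j$ meet, then $\gamma_i\cdot\gamma_j$ has the sign of $\sin(2\pi(|j|-|i|)/3)$, so the quiver is $Q_{m,l}$. No two of the triangles share a side, so they are the only polygons. The potential is therefore a signed sum of all the triangles. Up to signs of arrows, this is the potential of the plabic fence of the $(m,l)$ torus braid, which is non-degenerate by~\cite[Section 3]{CG}.
\end{proof}

\section{Groups from mutation classes}
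\label{groups}

\subsection{Construction}

Let $Q$ be a quiver, and let $(\sigma_i)$ be elements of a group indexed by its vertices. The \emph{Artin relations} of $Q$ are
\begin{itemize}
\item[(B1)] $\sigma_i\sigma_j=\sigma_j\sigma_i$ if $b_{ij}=0$;
\item[(B2)] $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ if $|b_{ij}|=1$.
\end{itemize}
As in~\cite{BM,GM,KQ}, the mutation of $(Q,\sigma)$ at $k$ is $(\mu_kQ,\sigma')$, where
\begin{equation}
\label{rule}
\sigma_i'=\begin{cases}\sigma_k\sigma_i\sigma_k^{-1}&\text{if }b_{ik}>0,\\ \sigma_i&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
The group $B(Q)$ is the quotient of the free group on the $\sigma_i$ by the Artin relations of \emph{all} iterated mutations of $(Q,\sigma)$. The group $G(Q)$ is the quotient of $B(Q)$ by the squares of the generators. We write $s_i$ for the generators of $G(Q)$.
\end{definition}

By (B1), mutating twice at $k$ conjugates all generators by $\sigma_k$. Hence~\eqref{rule} defines isomorphisms $B(\mu_kQ)\cong B(Q)$ and $G(\mu_kQ)\cong G(Q)$. These are the largest mutation-invariant quotients of the Artin and Coxeter groups. They are given by infinitely many relations, and the problem is to compute them.

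\subsection{Invariance of the finite presentation}

Let $i\to k\to j\to i$ be a triangle of single arrows. Mutation at $k$ disconnects $i$ from $j$, so $\sigma_k\sigma_i\sigma_k^{-1}$ commutes with $\sigma_j$ in $B(Q)$. Modulo (B2), this is the \emph{triangle relation}
\begin{itemize}
\item[(B3)] $\sigma_j\sigma_k\sigma_i\sigma_j=\sigma_k\sigma_i\sigma_j\sigma_k$.
\end{itemize}

\begin{theorem}
\label{main}
Let $Q=Q_{m,l}$. The relations $(\mathrm B1)$--$(\mathrm B3)$ of the single quiver $Q$ define $B(Q)$, and $\sigma_i\mapsto t_i$ is an isomorphism $B(Q)\to\Pi$. The group $G(Q)$ is defined by the relations
\begin{itemize}
\item[(R1)] $s_i^2=e$;
\item[(R2)] $(s_is_j)^2=e$ if $i,j$ are not joined, and $(s_is_j)^3=e$ if they are;
\item[(R3)] $(s_is_ks_js_k)^2=e$ for every triangle $i\to k\to j\to i$.
\end{itemize}
\end{theorem}

We compare both $B(Q)$ and $\Pi$ with a third group. Let $\omega_0$ be the standard K\"ahler form on $\C^2$.

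\begin{definition}
A \emph{pair} $(\omega,\Sigma)$ consists of a symplectic form on $\C^2$ and a connected, oriented, properly embedded surface with $\omega|_\Sigma\ge0$. Outside a compact set, $\omega$ must be a positive constant multiple of $\omega_0$, and $\Sigma$ must coincide with a level set of $f$. A \emph{family} of pairs is a smooth family with compact parameter space and a common compact set. Let $\cP$ be the group of homotopy classes of loops of pairs based at $(\omega_0,\Sigma_0)$.
\end{definition}

\begin{remark}
\label{perturb}
Since $\Sigma$ is not compact, there is a compactly supported $1$-form $\lambda$ on $\C^2$ with $d\lambda|_\Sigma>0$ wherever $\omega|_\Sigma=0$. Then $\Sigma$ is symplectic for $\omega+\eps\,d\lambda$ with small $\eps>0$. The condition on $\lambda$ is convex, so this perturbation can be made in families.
\end{remark}

The loops $t_i$ define elements of $\cP$.

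\begin{prop}
\label{realize}
The assignment $\sigma_i\mapsto t_i$ defines a homomorphism $B(Q_{m,l})\to\cP$.
\end{prop}

\begin{prop}
\label{algebraize}
A word in the $t_i$ which is trivial in $\cP$ is trivial in $\Pi$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B$ be the group defined by (B1)--(B3). The two propositions give surjections $B\to B(Q)\to\Pi$ with $\sigma_i\mapsto t_i$. It remains to see that L\"onne's relations hold in $B$.

His relation for a triangle says that $t_kt_it_k^{-1}$ commutes with $t_j$. If the triangle is oriented as $i\to k\to j\to i$, this is (B3). Suppose it has the other orientation. Then (B3), which holds in $\Pi$, says that $t_k^{-1}t_it_k$ also commutes with $t_j$. By the Picard--Lefschetz formula, both classes $\gamma_i\pm\gamma_k$ then have zero intersection with $\gamma_j$. This contradicts $\gamma_i\cdot\gamma_j\ne0$.

So $B\to\Pi$ is an isomorphism. Setting $\sigma_i^2=e$ gives (R1)--(R3).
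\end{proof}

\section{Seeds and Lagrangian discs}
\label{discs}

This section proves Proposition~\ref{realize}. We attach a loop of pairs to a Lagrangian disc in Section~\ref{twists}, and check the Artin relations for these loops in Section~\ref{systems}. Section~\ref{surgery} shows that disc surgery transforms them by the rule~\eqref{rule}. The discs for the initial seed are constructed in Section~\ref{initial}.

\subsection{Half twists}
\label{twists}

A \emph{vanishing disc} of a pair $(\omega,\Sigma)$ is an embedded closed Lagrangian disc $D$ such that $D\cap\Sigma=\partial D$, the tangent planes of $D$ and $\Sigma$ are distinct along $\partial D$, and $\partial D$ is not null-homologous in $\Sigma$.

We use a familiar model, cf.~\cite{Au}. On $(\C^2,\omega_0)$ with coordinates $x,y$, let $X$ generate the circle action $(e^{\I\theta}x,e^{-\I\theta}y)$, and put
$$u=xy,\qquad \nu=\tfrac12(|x|^2-|y|^2),\qquad\text{so that}\quad\omega_0(\,\cdot\,,X)=d\nu.$$
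The map $(u,\nu)$ identifies the orbit space with $\C\times\R$. An oriented arc avoiding the origin lifts to an invariant annulus, oriented by the direction of the arc followed by $X$. The form $\omega_0$ is non-negative on this annulus exactly when $\nu$ is non-decreasing along the arc. The segment $[0,1]\times\{0\}$ lifts to a Lagrangian disc $D_0\subset\{y=\bar x\}$. By a \emph{box} we mean the preimage of a rectangular neighborhood of this segment.

Let $D$ be a vanishing disc, and suppose first that $\Sigma$ is symplectic. By Weinstein's theorem there is a chart near $D$, symplectic up to a positive constant factor, which takes $D$ to $D_0$. Near $\partial D$ the surface is then a graph $u=1+\phi(\arg x,\nu)$ with $\phi(\,\cdot\,,0)=0$. Multiply $\phi$ by $1-r\chi(\nu/\eps)$, where $\chi$ is a cut-off function and $0\le r\le1$. The restriction of the form is $(1+O(\eps))\,d\nu\wedge d\arg x$, so we get a deformation through symplectic surfaces with vanishing disc $D$.

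After this deformation, $\Sigma$ is invariant in a thin box, where it has the form $u=\varphi(\nu)$. Vary the function $\varphi$ inside the box, keeping its ends fixed and $\varphi(0)\ne0$. All the resulting surfaces are symplectic, and a loop of such functions is determined up to homotopy by the winding number of $\varphi(0)$. The \emph{half twist} $\tau_D$ is the loop with winding number $+1$, conjugated by the preliminary deformation.

All these choices can be made in families. Any two charts are isotopic near $D$ up to the exchange of $x$ and $y$, which preserves $u$. So the class $\tau_D$ is well defined. For a general pair we first apply Remark~\ref{perturb} with $d\lambda|_D=0$. Such forms $\lambda$ exist because $\partial D$ is not null-homologous, and they again form a convex set.

\begin{lemma}
\label{twist}
\textup{(a)} If a path of pairs $p$ carries a family of vanishing discs from $D$ to $D'$, then $\tau_D\,p=p\,\tau_{D'}$.

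\textup{(b)} Let $S_t$, $|t|\le t_0$, be a smooth family of $\omega$-symplectic surfaces which equal $\{xy=t\}$ in a holomorphic chart and are embedded elsewhere. Suppose that near the origin $\omega$ has a K\"ahler potential which has a non-degenerate minimum there and is invariant under $(x,y)\mapsto(\bar y,\bar x)$. Then for small $t>0$ the loop $S_{te^{\I\theta}}$ is the half twist of the disc $\{y=\bar x,\ |x|^2\le t\}$.
\end{lemma}

\begin{proof}
Part (a) is the construction in families.

For (b), replace the potential by its regularized maximum with $c(|x|^2+|y|^2)+c'$, where $0<c'\ll c\ll1$. Linear interpolation deforms $\omega$, through forms which are K\"ahler in the chart and vanish on $\{y=\bar x\}$, to a form which is standard near the origin. Let $\chi(\nu)$ be a cut-off function with small support. For $0\le r\le1$ take the surfaces
$$u=t+t\,\bigl(r+(1-r)\chi(\nu)\bigr)(e^{\I\theta}-1)$$
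near the origin, and continue them by $S_{t+tr(e^{\I\theta}-1)}$. This is the required homotopy.
\end{proof}

\subsection{Systems of discs}
\label{systems}

\begin{definition}
A \emph{system} on a pair $(\omega,\Sigma)$ is a collection of vanishing discs $D_1,\dots,D_n$ with disjoint interiors, whose boundaries $\gamma_i$ form a basis of $H_1(\Sigma)$. The curves must lie in an open Lagrangian subsurface $L\subset\Sigma$ whose complement consists of annular ends. We orient $\gamma_i$ so that the covector $\omega(\mathbf n,\,\cdot\,)$ is positive to its left, where $\mathbf n$ points into $D_i$. The curves must have no direct tangencies.
\end{definition}

These are essentially the $\mathbb L$-compressing systems of~\cite{CG}. By Lemma~\ref{twist}(a), deforming the discs does not change their half twists.

\begin{lemma}
\label{conormal}
Given a Weinstein neighborhood of $L$, any disc of a system can be deformed to agree near $L$ with half of the conormal bundle of its boundary. Any motion of the curves in $L$ without direct tangencies is induced by a deformation of the system.
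\end{lemma}

\begin{proof}
Take cotangent coordinates with $\gamma_i=\{q_2=0\}$. Near its boundary, $D_i$ has a generating function $S(q_1,p_2)=O(p_2^2)$. Cutting $S$ off near $p_2=0$ makes the disc conormal, and keeps it in a thin cone around the half conormal bundle. These cones are disjoint off $L$, since there are no direct tangencies.

A motion of the curves without direct tangencies is a Legendrian isotopy in the unit cotangent bundle. Extend it to a contact isotopy. The corresponding homogeneous Hamiltonian, cut off away from $L$, generates the required isotopy of $\C^2\setminus\Sigma$.
\end{proof}

The next lemma is the counterpart of the relations between Dehn twists in Lagrangian spheres~\cite{Se}.

\begin{lemma}
\label{artin}
Let $D_1,D_2$ belong to a system. If $\gamma_1$ and $\gamma_2$ are disjoint, then $\tau_{D_1}$ and $\tau_{D_2}$ commute. If they meet transversally in one point, then $\tau_{D_1}$ and $\tau_{D_2}$ satisfy the braid relation.
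\end{lemma}

\begin{proof}
Make the discs conormal. The two curves are homologically independent, so in Remark~\ref{perturb} we can take $\lambda$ to be a cut-off pullback of a form on $\Sigma$ vanishing on both. Then $\Sigma$ becomes symplectic and both discs stay Lagrangian. In the first case the two loops now have disjoint supports.

In the second case we compare with the model surface $w^2=q(z)=z^3-z$ in $(\C^2,\omega_0)$. Its two discs are given by $w\in[-1,1]\cdot\sqrt{q(z)}$, over $z\in[-1,0]$ and over $z\in[0,1]$. They lie in the fixed planes of the involutions $(z,w)\mapsto(\bar z,\pm\bar w)$. By the equivariant symplectic neighborhood theorem, near the origin the model is symplectomorphic to
\begin{equation}
\label{linear}
\{0\}\times\C,\qquad \R_-\times\R,\qquad\R_+\times\I\R.
\end{equation}

For our discs we may assume that the curves are the coordinate axes near the crossing, and that $\lambda=q_1dq_2$ there. The picture is then linear. It differs from~\eqref{linear} only in that $\R_+$ is replaced by some other ray, distinct from $\R_-$. We rotate this ray to $\R_+$ without crossing $\R_-$, by applying to $D_2$ alone the flow of a Hamiltonian $\chi(w)H(|z|^2)$ with small support and $H(0)=0$. By the relative form of Weinstein's theorem, the resulting local identification with the model extends to a neighborhood of $D_1\cup D_2$. Interpolating graphs along the two curves as in Section~\ref{twists}, we make the surfaces agree as well.

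So it suffices to prove the relation inside an arbitrarily small neighborhood of the model discs. Let $g(z)\in(0,1]$ be constant on the ellipses with foci $\pm1$, non-decreasing outwards, equal to $\eps^2$ inside a thin ellipse $E$, and equal to $1$ outside a slightly larger one. On the sheets of $w^2=gq$, the area form of the $w$-plane is
$$\tfrac14\bigl(g\,d|q|+|q|\,dg\bigr)\wedge d\arg q.$$
This is non-negative, because $\nabla g\cdot\nabla\log|q|\ge0$ by convexity of the ellipses. So we can deform the surface to $w^2=gq$ through symplectic surfaces, shrinking the discs along the way.

Now move the roots of $q$ in a smaller ellipse, and interpolate logarithmically between the new cubic and $q$ near $\partial E$. For a compact family of cubics with simple roots and for small $\eps$, this gives a family of symplectic surfaces. Hence the loops exchanging two adjacent roots satisfy the braid relation. Bring two adjacent roots together along the real axis. The disc between them stays Lagrangian and shrinks to a node. By Lemma~\ref{twist}, the loop exchanging these roots is the half twist of that disc.
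\end{proof}

\subsection{Mutation of a system}
\label{surgery}

The following construction is the Lagrangian disc surgery of~\cite{Y,STW}. We describe it in a form which allows us to follow the half twists.

\begin{lemma}
\label{mutate}
Let $(D_i)$ be a system on $(\omega,\Sigma)$ whose curves form a tight configuration $\cC$, and let $k$ be a vertex. There are a path of pairs $p$ ending at some $(\omega,\Sigma')$, and a system $(D_i')$ on it whose configuration is the exchange of $\cC$ at $k$, such that $(p\,\tau_{D_i'}\,p^{-1})$ is obtained from $(\tau_{D_i})$ by~\eqref{rule}.
\end{lemma}

\begin{proof}
\emph{Step 1: a normal form.}
By the normal form for cleanly intersecting Lagrangians~\cite{Po}, the chart around $D_k$ can be chosen so that $L$ is the annulus over the arc $u=1+\I\xi$, $\nu=0$. Exchanging $x$ and $y$ if necessary, we may assume that the arc is oriented by increasing $\xi$.

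The commuting functions $\Re u-1$ and $\nu$ are the fiber coordinates of an invariant Weinstein neighborhood of this annulus. Let $\theta$ be the angle conjugate to $\nu$, and extend the neighborhood along $L$. By Lemma~\ref{conormal}, we may assume that the other curves cross $\gamma_k$ along lines $\theta=\mathrm{const}$ and that their discs are conormal. In a thin box $N$ these discs appear as strips in the hypersurface $Y=\{\Re u=1\}$.

Our convention orients $\gamma_k$ by $X$, and orients the boundary of a strip in $\{\pm\nu\ge0\}$ by $\pm\partial_\xi$. So the strips of $D_i$ lie in $\{\nu\ge0\}$ if $b_{ik}>0$, and in $\{\nu\le0\}$ if $b_{ik}<0$.

\smallskip
\emph{Step 2: two paths.}
Extend $d\theta$ to a closed form $\vartheta$ on $\Sigma$ with zero periods on all $\gamma_i$, $i\ne k$. Pull it back to a neighborhood of $\Sigma$, and cut it off far away, where $\omega|_\Sigma>0$. Let $\Sigma(0,s)$ be the image of $\Sigma$ under the time $s$ flow of the dual vector field. For $|s|\le\delta$, with $\delta$ small, this is a pair, and in $N$ it lies over the same arc at the level $\nu=s$.

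Take a narrow bump function $\varphi\ge0$ whose maximum $\varphi(0)$ is slightly greater than $1$. For $0\le r\le1$, let $\Sigma(r,s)$ be obtained by replacing the arc with
$$c_r:\quad u=1-r\varphi(\xi)+\I\xi .$$
This is a pair except when $(r,s)=(1/\varphi(0),0)$. Put $\Sigma'=\Sigma(1,0)$, and let $D_k'$ be the disc over $[1-\varphi(0),0]\times\{0\}$. Let $p_\pm$ be the paths from $\Sigma$ to $\Sigma'$ through $\pm s>0$. We claim that
\begin{equation}
\label{halves}
\tau_{D_k}=p_-p_+^{-1},\qquad\tau_{D_k'}=p_+^{-1}p_-.
\end{equation}

To see this, first move $\Sigma$ for a short time $\eps$ along the vector field dual to a form $\lambda$ as in Remark~\ref{perturb}, equal to $\xi\,d\theta$ near $\gamma_k$. This makes all the surfaces symplectic, with $\nu$ increasing along the arcs, and it keeps the vanishing discs $D_k$ and $D_k'$. Now shrink the loops into the range $|s|\ll\eps$, and cut off their dependence on $s$ outside $N$. We obtain loops of invariant surfaces as in Section~\ref{twists}. At the point of the arc where $\nu=0$, the sign of $\Im u$ is opposite to that of $s$. So this point passes above the origin along $p_-$ and below it along $p_+$, which proves~\eqref{halves}.

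\smallskip
\emph{Step 3: the new discs.}
The reduced form on the $u$-plane at the level $\nu$ is
$$\omega_\nu=\tfrac12\,d\Bigl(\bigl(\sqrt{\nu^2+|u|^2}-|\nu|\bigr)\,d\arg u\Bigr).$$
Add to $c_r$ a multiple of a second bump, disjoint from the first, so that the signed $\omega_\nu$-area between $c_0$ and $c_r$ becomes zero. The arcs stay in $N$ because the first bump is narrow. The correction is smooth on each side of $\nu=0$, away from the excluded parameter. It can be introduced gradually, so it does not affect~\eqref{halves}.

Choose a function $r(\nu)$ equal to $1$ near $0$ and to $0$ for $|\nu|\ge\delta$. Let $Y'_\pm\subset\{\pm\nu\ge0\}$ be the hypersurfaces over the corrected arcs $c_{r(\nu)}$. Their characteristics lie in the levels of $\nu$, and run across the annuli from one end to the other.

For $\nu>0$ we have $\omega_0=d\nu\wedge d\arg x+\Omega$, where $\Omega$ is a closed form in $(u,\nu)$ restricting to $\omega_\nu$ on the levels. The total change of $\arg x$ along a characteristic is thus, up to sign, the derivative in $\nu$ of the integral of $\Omega$ over the wall swept out by the arcs. By Stokes' theorem and the area condition, this change is the same on $Y'_+$ as on $Y$. For $\nu<0$ the same holds with $-\arg y$ in place of $\arg x$.

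So we can replace each strip by the union of the characteristics of $Y_\pm'$ with the same ends. This gives vanishing discs $D_i'$ of $\Sigma'$ with disjoint interiors. Strands of the same sign are disjoint, and strands of opposite signs have no direct tangency. Hence $(D_i')$ is a system.

The change of $\arg u=\arg x+\arg y$ along $c_1$ is $2\pi$ less than along $c_0$. Therefore, in the coordinates $(\xi,-\arg y)$, the positive strands acquire one turn along $X$ and the negative strands acquire none. The curve $\gamma_k$ is reversed. The strands of each sign are leaves of a rotation-invariant foliation, so interpolating slopes and using Lemma~\ref{conormal} brings the configuration to the exchange of $\cC$.

\smallskip
\emph{Step 4: the half twists.}
Let $i\ne k$ and $b_{ik}\ge0$. Represent $p_+$ by $\Sigma(0,s)$, with $s$ increasing to $\delta$, followed by $\Sigma(r(s),s)$, with $s$ decreasing to $0$. This path carries a family of vanishing discs from $D_i$ to $D_i'$, as follows.

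Inside $N$, cut the old strips, and then the new ones, at the level $\nu=s$. Outside $N$, write $\vartheta|_{\gamma_i}=dH$, where $H$ is locally constant near $\gamma_k$. Extend $H$ to a Hamiltonian near $D_i$ which is constant on the cotangent fibers near $L$ and locally constant near the strips. Its time $s$ flow takes a slight enlargement of $D_i$ to a Lagrangian disc. This disc meets the graph of $s\vartheta$ cleanly along the curve over $\gamma_i$, and we cut it along that curve. For small $\delta$ there are no other intersections.

Thus $\tau_{D_i'}=p_+^{-1}\tau_{D_i}p_+$. In the same way, $\tau_{D_i'}=p_-^{-1}\tau_{D_i}p_-$ if $b_{ik}\le0$. Together with~\eqref{halves}, this proves the lemma for $p=p_-$.
\end{proof}

\subsection{The initial system}
\label{initial}

\begin{lemma}
\label{start}
There is a path of forms from $\omega_0$ to a form $\omega$, along which all regular level sets of $f$ give pairs, such that $(\omega,\Sigma_0)$ has a system with configuration $\cC_{m,l}$ and with $\tau_{D_i}=t_i$.
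\end{lemma}

\begin{proof}
Take smooth thimbles $D_i$ over the paths of Section~\ref{lonne-sec}. We choose them to equal $\{y=\bar x\}$ in Morse coordinates near the critical points, and to be products of $\gamma_i$ with the paths in a trivialization of $f$ near $0$. Bend the paths near $0$ into spirals, interpolating their arguments linearly, so that for $|f|\le3\eps$ the $i$-th path is the ray of argument $-2\pi|i|/3$. If $i<j$ are joined, the difference of their arguments stays in $(0,2\pi)$. Otherwise $\gamma_i$ and $\gamma_j$ are disjoint. So the interiors of the discs remain disjoint. By Lemma~\ref{pham}, the form $\Re(f\eta)$ vanishes on the discs for $|f|\le3\eps$.

Let $\Lambda_0$ be a primitive of a K\"ahler form which is the radial primitive of $\omega_0$ outside small balls around the critical points, and a multiple of the radial primitive in Morse coordinates near them. It exists by the argument of Lemma~\ref{twist}(b). We modify it on a compact set avoiding the critical points, to a form $\Lambda$ which vanishes on each $D_i\cap\{|f|\ge\eps\}$ and has $d\Lambda>0$ on the level sets.

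To do so, first add a form which is closed on the level sets and cancels the periods on the circles $D_i\cap\Sigma_c$. This is possible because the circles in one level set are homologically independent. Cut the added form off near infinity, slowly enough to preserve positivity. The sets $D_i\cap\{|f|\ge\eps\}$ are disjoint, and on each of them our form is now an exact form plus a multiple of a pullback under $f$. Subtracting extensions of these two terms does not change the differential on the level sets.

Put $\psi=1-\chi_1(|f|)\chi_2(|z|^2+|w|^2)$, where $\chi_1,\chi_2$ are non-increasing cut-off functions. Here $\chi_1$ equals $1$ on $[0,\eps]$ and is supported in $[0,2\eps]$. The function $\chi_2$ equals $1$ on a large ball, which contains the discs and outside which $\Lambda$ is radial. Let $\chi$ equal $1$ near the support of $1-\psi$ and have compact support in $\{|f|<3\eps\}$. For $0\le s\le1$ put $\psi_s=1-s+s\psi$ and
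$$\omega^s=d(\psi_s\Lambda)+s\,d\bigl(\chi\Re(f\eta)\bigr)+K\,\I\,df\wedge d\bar f.$$
On the level sets $d\psi\wedge\Lambda\ge0$. So, after multiplying $\eta$ by a small constant, $\omega^s$ is non-negative on the level sets, and positive where $\psi_s>0$.

Where $\chi=1$, the middle term is $s\Re(df\wedge\eta)$. Its square is positive, and its product with $df\wedge d\bar f$ is zero. Hence
$$(\omega^s)^2\ge\bigl(cK\psi_s+cs^2-C\psi_s-Cs|d\psi_s|\bigr)\,\omega_0^2,$$
with $c,C>0$ independent of $K$ and $s$. Since $\psi\ge0$ is smooth, $|d\psi_s|^2\le C'\psi_s$. So $\omega^s$ is symplectic there for large $K$. Near the critical points and near infinity it is K\"ahler. On the remaining compact set it is symplectic for large $K$ by Thurston's argument~\cite{Th}.

Join $\omega_0$ linearly to $d\Lambda_0+K\I\,df\wedge d\bar f$, then to $\omega^0$, and continue to $\omega=\omega^1$. Outside a very large ball, replace these K\"ahler forms by multiples of $\omega_0$, again using a regularized maximum. For $\omega$, the discs $D_i$ are Lagrangian, and so is the part of $\Sigma_0$ in the ball where $\chi_2=1$. The orientations of the $\gamma_i$ are those of Lemma~\ref{pham}. Finally, as $c$ moves along the $i$-th path, the part of $D_i$ beyond $c$ is a vanishing disc of $\Sigma_c$. So $\tau_{D_i}=t_i$ by Lemma~\ref{twist}.
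\end{proof}

\subsection{Proof of Proposition~\ref{realize}}

Fix a sequence of mutations taking $Q_{m,l}$ to $Q'$. Start from the system of Lemma~\ref{start}. At each step apply Lemma~\ref{mutate}, and then make the configuration tight using Theorem~\ref{cg} and Lemma~\ref{conormal}. We arrive at a system with a tight configuration whose quiver is $Q'$. Its half twists, carried back to the base point along one common path, are the mutated generators. By Lemma~\ref{artin} they satisfy the Artin relations of $Q'$. \qed

\section{From symplectic surfaces to complex curves}
\label{curves}

This section proves Proposition~\ref{algebraize}. We are given a family of pairs $(\omega_s,S_s)$ over a disc $\DD$, which consists of $\omega_0$ and level sets of $f$ for $s$ near $\partial\DD$. We must show that the boundary loop is trivial in $\Pi$.

In Section~\ref{braided} we turn the surfaces into multivalued solutions of an equation $\dz w=\beta(z,w)$. Section~\ref{estimate} contains the key estimate, and Section~\ref{moduli} shows that the solutions form a manifold. In Section~\ref{morse} we use Morse theory to move the disc to the locus $\beta=0$, avoiding the singular curves. We write $\DD_R=\{|z|\le R\}$.

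\subsection{Multivalued functions}
\label{braided}

\begin{lemma}
\label{position}
Without changing the family near $\partial\DD$, one can replace it by a continuous family of smooth embedded surfaces $C_s$ with the following properties. The projection $z\colon C_s\to\C$ is an $m$-sheeted branched covering, and a local diffeomorphism off the ramification points. Near these points $C_s$ is a complex curve, in a neighborhood which is uniform in $s$. Outside $\DD_R\times\C$, for some $R$, it is a level set of $f$.
\end{lemma}

\begin{proof}
By Remark~\ref{perturb} we may assume that the $S_s$ are symplectic. Choose $\omega_s$-tame almost complex structures $J_s$ for which $S_s$ is holomorphic, and which are standard outside a large polydisc and for $s$ near $\partial\DD$. Compactify the polydisc to $\PP^1\times\PP^1$, with factors of equal area.

By Gromov's theorem~\cite{Gr}, \cite[Section 9.4]{MS}, the $J_s$-spheres in the class of $\{z\}\times\PP^1$ form a foliation depending smoothly on $s$. Each leaf meets $\{w=\infty\}$ once, at a point $(Z,\infty)$, and has a unique affine coordinate $W$ with $W-w\to0$ there. Then $(Z,W)$ is a diffeomorphism of $\C^2$. It is the identity for large $|z|$ and for $s$ near $\partial\DD$.

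The restriction of $Z$ to $S_s$ is quasiregular, hence a branched covering. By positivity of intersections, its critical points are its ramification points. They form a compact set $T$ in the total space of the family, finite for each $s$. Near $T$, the function $W$ is an orientation-preserving local coordinate on $S_s$.

Cover $T$ by finitely many sets of the form (parameter set)$\times$(disc), such that $W$ is injective on a larger disc. In one of them, let $\varkappa_s$ be the Beltrami coefficient of $Z\circ W^{-1}$. Let $\chi$ be a cut-off function equal to $1$ near this part of $T$ and supported in a thin neighborhood of it. Let $\phi_s$ be the principal quasiconformal map of the plane with coefficient $\chi\varkappa_s$. It depends continuously on $s$, is a smooth diffeomorphism off $T$, and tends uniformly to the identity as the neighborhood shrinks~\cite{AB}.

Replace $W$ by $\phi_s\circ W$, cutting $\phi_s$ off near the boundary of the larger disc. Now $Z$ is holomorphic in $W$ near this part of $T$, and also near every point of $T$ where it was holomorphic before. We have composed $W$ with a homeomorphism of $S_s$ close to the identity. On every small disc one of $Z$ and $W$ is injective, so $(Z,W)$ is still an embedding. Repeat this for each set of the cover, and let $C_s$ be the final image.
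\end{proof}

Let $w_1(z),\dots,w_m(z)$ be the sheets of $C_s$. There is $d>0$ such that $w_i$ is holomorphic wherever it is within distance $4d$ of another sheet. Put
$$\beta_s(z,w)=\sum_i\chi\bigl(|w-w_i(z)|\bigr)\,\dz w_i(z),$$
where $\chi$ equals $1$ on $[0,d]$ and is supported in $[0,2d]$. This is a smooth function with compact support in $\DD_R\times\C$. It is locally constant in $w$ near $C_s$, and the sheets satisfy $\dz w_i=\beta_s(z,w_i)$.

\subsection{The estimate}
\label{estimate}

The following lemma is a form of automatic transversality~\cite{HLS} whose constant does not depend on the curve. Norms are taken with respect to the round metrics on $\PP^1$ and $\mathcal O(-1)$.

\begin{lemma}
\label{key}
Put $r=4m$. For every $M$ there is a constant $C$ with the following property. Take any $m$-sheeted covering of the complement of a finite set in $\PP^1$, and any compactly supported smooth section $\Phi$ of the pullback of $\mathcal O(-1)$. Let $\Phi_1,\dots,\Phi_m$ be its values on the sheets, and put $\Phi^*=\max|\Phi_i|$. If $|\bar\partial\Phi_i|\le M|\Phi_i|+g$ for all $i$, then $\|\Phi^*\|_{L^r}\le C\|g\|_{L^2}$.
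\end{lemma}

\begin{proof}
Otherwise there is a sequence of coverings and sections with $\|\Phi^*\|_{L^r}=1$ and $\|g\|_{L^2}\to0$. The elementary symmetric function $e_j=e_j(\Phi_1,\dots,\Phi_m)$ is a smooth section of $\mathcal O(-j)$ on $\PP^1$, and
\begin{equation}
\label{sym}
|\bar\partial e_j|\le jM\,e_j(|\Phi_1|,\dots,|\Phi_m|)+C_m(\Phi^*)^{j-1}g.
\end{equation}
Put $1/q=1/2+(j-1)/r$. The first term on the right is bounded in $L^{r/j}\subset L^q$, and the second tends to $0$ in $L^q$. So $e_j$ is bounded in $W^{1,q}$, which embeds compactly in $L^{r/j}$. Along a subsequence, each $e_j$ converges to a section $e_j^\infty$ weakly in $W^{1,q}$, strongly in $L^{r/j}$, and almost everywhere. Since $\Phi^*\le2\max_j|e_j|^{1/j}$, not all the limits vanish.

Let $j$ be the largest index with $e_j^\infty\not\equiv0$. Almost everywhere, the unordered tuple $(\Phi_i)$ converges to a tuple with at most $j$ non-zero entries. Hence $e_j(|\Phi_1|,\dots,|\Phi_m|)\to|e_j^\infty|$ almost everywhere, and so in $L^1$. Now~\eqref{sym} gives $\bar\partial e_j^\infty=\alpha\,e_j^\infty$ for a bounded $(0,1)$-form $\alpha$. Write $\alpha=\bar\partial\phi$. Then $\exp(-\phi)\,e_j^\infty$ is a non-zero holomorphic section of $\mathcal O(-j)$, which is impossible.
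\end{proof}

\subsection{The space of solutions}
\label{moduli}

We identify a polynomial $w^m+a_1w^{m-1}+\dots+a_m$ with the vector $a\in\C^m$, and write $\bw=(w_1,\dots,w_m)$ for its roots. The equation $\dz w_i=\beta(z,w_i)$ is not smooth in $a$, so we modify it where roots are close.

\begin{lemma}
\label{blocks}
For $\delta>0$ there is a smooth $S_m$-equivariant map $\rho\colon\C^m\to\C^m$, with derivative bounded independently of $\delta$, such that:
\begin{itemize}
\item[(a)] $\rho$ moves each coordinate by at most $\delta$, and is the identity where all distances $|w_i-w_j|$ exceed $\delta$;
\item[(b)] near each point, the coordinates are divided into blocks, with equal coordinates in the same block, so that $\rho(\bw)$ is constant on the blocks and depends only on their averages.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ on $[0,1/2]$ and supported in $[0,1]$. Put $\chi_{ij}=\chi(|w_i-w_j|/\eps)$ and $n_i=\sum_j\chi_{ij}$, and define
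$$\pi_\eps(\bw)_i=w_i+\sum_j\frac{\chi_{ij}}{\sqrt{n_in_j}}\,(w_j-w_i).$$
This map moves the coordinates by at most $m\eps$. It preserves the average of any set of coordinates at distance more than $\eps$ from the others. It collapses such a set to its average if the set has diameter at most $\eps/2$.

Let $K=100m$. Apply in turn the maps $\pi_\eps$ with $\eps=K^{-4q}\delta$, for $q=m^2,\dots,1$. For a given point, one of the intervals $[\eps/K,K\eps]$ contains none of the distances $|w_i-w_j|$. Define the blocks by $|w_i-w_j|<\eps/K$. The earlier maps preserve their averages, and $\pi_\eps$ collapses them. By equivariance, the later maps keep equal coordinates equal.
\end{proof}

Let $\beta$ be a smooth function with compact support in $\DD_R\times\C$. The vector field $\dot w_i=\beta(z,\rho(\bw)_i)$ locally translates each block by a smooth function of the averages. So it descends to a smooth vector field $V(z,a)$. A \emph{solution} is a map $a\colon\C\to\C^m$ of the form
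\begin{equation}
\label{eq}
a=P+\cK g,\qquad\text{with}\quad P\in U,\quad g\in L^4(\DD_R,\C^m),\quad g=V(\,\cdot\,,a),
\end{equation}
where $\cK$ is the Cauchy transform. Thus $\dz a=V(z,a)$, and $a-P$ tends to $0$ at infinity. The last equation in~\eqref{eq} is a smooth Fredholm equation for $(P,g)$.

Near any value of $z$, the polynomial $a$ factors according to the blocks, as
\begin{equation}
\label{factor}
\prod_IG_I\bigl(z,w-c_I(z)\bigr),
\end{equation}
where $c_I$ is the average of the block $I$. The equation says that the $G_I$ are holomorphic, and that the $c_I$ satisfy an equation not involving the $G_I$. By the \emph{singular points} of a solution we mean those of the complex curves $G_I=0$.

We measure the size of a solution by the smooth function
$$h(a)=\|\Psi\|_{L^2(\DD_R)},\qquad\Psi=\Bigl(1+\sum_j|a_j|^{2m!/j}\Bigr)^{1/(2m!)}.$$
Here $\Psi$ is comparable to $1+\max|w_i|$. If the roots move with velocities $v=(v_i)$, then $|\dot a_j|\le C\Psi^{j-1}|v|$, and hence
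\begin{equation}
\label{dh}
|\dot h|\le C\|v\|_{L^2(\DD_R)}.
\end{equation}

\begin{lemma}
\label{compact}
Fix bounds for $h$, $|\beta|$ and $|d_w\beta|$. Then $P$ and $\sup|g|$ are bounded, independently of $\delta$. The discriminant of a solution has finitely many zeros, and they lie in a fixed disc. The area of the set
$$E=\{z\in\DD_R:\ |w_i-w_j|\le2\delta\text{ for some }i\ne j\}$$
tends to $0$ with $\delta$, uniformly over the solutions.
\end{lemma}

\begin{proof}
Let $\ell=\sup_{\DD_R}\Psi$. Then $|g_j|$ and $|a_j-P_j|$ are at most $C\ell^{j-1}$. If $\ell\to\infty$, then along a subsequence the functions $a_j/\ell^j$ converge on $\DD_R$ to polynomials, not all zero, and so $h\to\infty$. This proves the first claim.

Equivariance and the bound on $d\rho$ give $|\rho(\bw)_i-\rho(\bw)_j|\le C|w_i-w_j|$. So the discriminant $\mathfrak d=\prod_{i\ne j}(w_i-w_j)$ satisfies $\dz\mathfrak d=\alpha\mathfrak d$, with $\alpha$ uniformly bounded and supported in $\DD_R$. Hence $\mathfrak d\exp(-\cK\alpha)$ is a polynomial with leading term $\pm m^mz^{l(m-1)}$. It is bounded on $\DD_R$, so its coefficients and zeros are bounded. On $E$ we have $|\mathfrak d|\le C\delta$, so $E$ lies in small discs around these zeros.
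\end{proof}

In particular, the solutions with bounded $h$ form a compact set when $\beta$ ranges over a compact family.

Away from the zeros of the discriminant, the linearized equation in terms of the roots is
\begin{equation}
\label{lin}
\dz v=Av+y,
\end{equation}
where $y_i=\dot\beta(z,\rho(\bw)_i)$ comes from a variation of $\beta$. The real-linear matrix $A$ is supported in $\DD_R$, is bounded independently of $\delta$, and is diagonal outside $E$. So it is the sum of a bounded diagonal matrix and a remainder $A'$, whose $L^4$-norm on $\PP^1$ tends to $0$ with the area of $E$.

\begin{lemma}
\label{lift}
There are $\eps_0$ and $C$, depending only on $m$, $R$ and the bound on the diagonal part, such that the following holds whenever $\|A'\|_{L^4}\le\eps_0$.
\begin{itemize}
\item[(a)] The linearization of~\eqref{eq} in $(P,g)$ is surjective.
\item[(b)] Suppose that the solution has only nodes and at most one cusp. For every $\dot\beta$, the linearized equation has a solution with $\dot P$ tangent to $U$ and $\|v\|_{L^2(\DD_R)}\le C\sup|\dot\beta|$, which induces the trivial first order deformation of each singular point.
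\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be bounded and supported over $\DD_R$. Let $z_0$ be the $z$-coordinate of the cusp in (b), and $z_0=0$ in all other cases. The substitution $v=(z-z_0)u$ turns~\eqref{lin} into $\dz u=\tilde Au+y/(z-z_0)$, where $\tilde A$ satisfies the same bounds as $A$.

Put $\langle z\rangle=(1+|z|^2)^{1/2}$. Regard a compactly supported function $\Phi$ on the unbranched part of the curve as a section of $\mathcal O(-1)$, with norm $\langle z\rangle|\Phi|$. Apply Lemma~\ref{key}, and absorb the remainder by H\"older's inequality. This gives
$$\|\Phi\|_{L^r(\DD_R)}\le C\,\bigl\|\langle z\rangle(\dz\Phi+\tilde A^t\Phi)\bigr\|_{L^2(\C)},$$
where the transpose refers to the pairing $\Re\sum u_i\Phi_i$. The exponent $r'$ dual to $r$ is less than $2$, so
$$\|y/(z-z_0)\|_{L^{r'}}\le C\sup|y|/\langle z_0\rangle.$$
By the Hahn--Banach theorem, there is a weak solution $u$ with $\|u/\langle z\rangle\|_{L^2(\C)}\le C\sup|y|/\langle z_0\rangle$. Hence $\|v\|_{L^2(\DD_R)}\le C\sup|y|$.

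The variation $\dot a=-\sum_iv_i\prod_{j\ne i}(w-w_j)$ is locally in $L^2$, and satisfies the linearized equation for $a$ off a finite set. Points are removable for $L^2$ solutions, so it satisfies that equation everywhere. Near infinity, $u$ is holomorphic on each sheet and $u/\langle z\rangle\in L^2$, so $u\to0$. Therefore
$$\dot a_j=o\bigl(|z|^{1+(j-1)l/m}\bigr)=o\bigl(|z|^{jl/m}\bigr),$$
which means that $\dot P$ is tangent to $U$.

It follows that the image of the linearization contains all bounded functions vanishing near the zeros of the discriminant. These are dense and the image is closed, which proves (a).

For (b), let $G=G_I$ be the factor in~\eqref{factor} containing a singular point. The meromorphic form $\dot G\,dz/G_w=-(v-\dot c_I)\,dz$ is square integrable, so it is holomorphic on the normalization. At a node this means that $\dot G$ vanishes there. At the cusp the form must in addition vanish, since $dz$ does and $v/(z-z_0)$ is square integrable. So $\dot G$ vanishes to order at least $3$ on the normalization. In both cases $\dot G$ lies in the ideal $(G,G_z,G_w)$.
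\end{proof}

\subsection{Proof of Proposition~\ref{algebraize}}
\label{morse}

We use the following consequence of stratified Morse theory. Let $\Delta$ be a closed subset of a manifold $\cM$, locally the preimage of a Whitney stratified complex hypersurface under a smooth submersion. Let $\Theta$ be a proper stratified Morse function, and let $c<c'$ be regular values.
\begin{itemize}
\item[(M)] If all critical points with values in $[c,c']$ lie on strata of complex codimension at least $3$, then the inclusion $\{\Theta\le c\}\setminus\Delta\subset\{\Theta\le c'\}\setminus\Delta$ induces isomorphisms of fundamental groups.
\end{itemize}
Indeed, the local Morse data are the product of the tangential and the normal data~\cite[Part I, Ch.~10]{GMP}. On a stratum of complex codimension $q$, the normal data of the complement are $(q-1)$-connected, by the local Lefschetz theorem~\cite{HLe}, \cite[Part II, Chs.~2 and~4]{GMP}.

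\smallskip
\emph{Step 1: the parameters.}
The surface $C_s$ is a nonsingular solution for $\beta_s$ and all small $\delta$, and $A=0$ along it. Using a fine partition of unity on $\DD$, approximate $\beta_s$ by a family which is smooth in $s$ and vanishes near $\partial\DD$. By Lemma~\ref{lift}(a) and the implicit function theorem, the $C_s$ deform to a continuous family of nonsingular solutions, unchanged near $\partial\DD$. The new functions are still locally constant in $w$ near these curves. So the curves remain solutions for all small $\delta$.

Identify $\DD/\partial\DD$ with the unit sphere in $\R^3$. For $\bs\in\R^3$ put $\beta_{\bs}=\chi(|\bs|)\beta_{\bs/|\bs|}$, where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Our disc of solutions lies over the sphere $|\bs|=3$. Its boundary lies on a ray along which $\beta=0$, and we slide it along this ray to $\bs=0$.

By Lemma~\ref{lift}(b) and~\eqref{dh}, there is a constant $C_1$, independent of $\delta$ and of the solution, such that the lift of any unit vector $\dot\bs$ given by that lemma has $|\dot h|\le C_1$. Choose $H$ with $h+C_1|\bs|^2<H-1$ on our disc. Let $\cM_0$ be the compact set of solutions $(\bs,a)$ with $h+C_1|\bs|^2\le H$. By Lemma~\ref{compact}, we can now fix $\delta$ so that $\|A'\|_{L^4}\le\eps_0/2$ on $\cM_0$. Choose $R'>R$ so that all their discriminants have their zeros in $\DD_{R'-1}$.

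\smallskip
\emph{Step 2: making the family versal.}
Let $\chi_0(z)$ be a cut-off function equal to $1$ on $\DD_{R'}$. Replace the formula for $a$ in~\eqref{eq} by
$$a=P+\chi_0p+\cK g,$$
where $p$ is an $m$-tuple of polynomials in $z$ of degree at most $N$, and $N\ge l$. Put
$$F=h+C_1|\bs|^2+H|p|^2/\kappa^2,$$
and let $\cM$ be the set of solutions $(\bs,p,a)$ with $F<H$. As $\kappa\to0$, this set shrinks into any given neighborhood of $\cM_0$. The new term adds to $A$ a matrix of size $O(\kappa)$, supported where $d\chi_0\ne0$, and we include it in $A'$. So for small $\kappa$, Lemma~\ref{lift} applies at all points of $\cM$, with $\dot p=0$. Hence $\cM$ is a manifold, and $F\colon\cM\to[0,H)$ is proper.

Near a point of $\cM$, the factors $G_I$ form smooth families of holomorphic germs. They are induced by a smooth map to the product of the miniversal bases of the singular points, since the classifying map exists on the Banach space of all nearby equations~\cite{Ha}. We claim that for large $N$ and small $\kappa$ this map is a submersion.

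Near each zero of the discriminant, keep the $c_I$ fixed and add to $G_I$ any polynomial in $z,w$ of degree at most $|I|-2$ in $w$. These are local solutions of the linearized equation, and they span the Tjurina algebras. The adjoint equation has the unique continuation property. So by the Lax--Malgrange theorem~\cite{Ma}, the local solutions are approximated by global ones, of the form $\dot a=e+\cK\dot g$ with $e$ entire. Replace $e$ by a Taylor polynomial $\dot p$, and correct the small error by Lemma~\ref{lift}(a). This proves the claim at each point of $\cM_0$ for some $N$. Openness of versality and compactness of $\cM_0$ give it in general.

Let $\Delta\subset\cM$ be the set of singular solutions. We pull back the canonical Whitney stratifications of the discriminants. These agree on overlaps, because the stratum of a curve depends only on its singularities. The strata of complex codimension at most $2$ consist of curves with at most two nodes and no other singularity, or with a single cusp. Call these strata \emph{good}. The tangent space of a good stratum consists of the vectors which deform each singular point trivially.

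\smallskip
\emph{Step 3: the Morse function.}
Give $\cM$ the Riemannian metric $|\dot\bs|^2+|\dot p|^2+\|\dot a\|^2_{L^2(\DD_R)}$. Choose $H'\in(H-1,H)$ which is a regular value of $F$ on all strata. For small $\eps>0$, consider the proper function
$$\Theta=|\bs|^2+\frac{\eps}{H'-F}\qquad\text{on }\{F<H'\}.$$
We claim that on the set $\{\Theta\ge2\}$, the differential of $\Theta$ along the good strata is bounded away from zero.

Suppose that $|\bs|\ge1$. Lemma~\ref{lift}(b) gives a vector of bounded length, tangent to the good stratum, with $\dot\bs=\bs/|\bs|$ and $\dot p=0$. Along it $\dot F\ge2C_1-C_1>0$, so $\dot\Theta\ge2$.

Suppose that $|\bs|\le1$. Then $H'-F\le\eps$, so $dF$ enters $d\Theta$ with a coefficient at least $1/\eps$. By compactness and Whitney's condition (a), the differential of $F$ along the strata is bounded away from zero near the level $H'$. The claim follows for small $\eps$.

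For small $\eps$ our loop lies in $\{\Theta<1\}$, and our disc lies in some sublevel set. Perturb $\Theta$ slightly to a stratified Morse function on a larger sublevel set. By the claim, this creates no critical points on the good strata above the level $5/2$. By (M), the loop is null-homotopic in $\{\Theta\le3\}\setminus\Delta$.

\smallskip
\emph{Step 4: conclusion.}
On this set $|\bs|<2$, so $\beta=0$ and $a=P+p$ over $\DD_{R'}$. Thus our loop bounds a disc of polynomials $P+p$ whose curves have no singular points over $\DD_{R'}$.

The space of all polynomials $P+p$ is a versal deformation of $w^m+z^l$. The points of $\cM_0$ with $|\bs|\le2$ give a compact set $U_0\subset U$ of polynomials, all of whose branch values lie in $\DD_{R'-1}$. Fix a weighted rescaling which takes $U_0$ into a small representative of the versal base, and takes $\DD_{R'}$ into the corresponding disc around $z=0$. If $\kappa$ is small enough, our polynomials $P+p$ are so close to $U_0$ that they also land in this representative, and have no further branch values in that disc. So they avoid the discriminant, and the loop is trivial in $\Pi$. \qed

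\section{Further results and remarks}
\label{further}

\subsection{Cluster braid groups}

The exchange groupoid of~\cite{KQ} is generated by forward mutations, subject to dumbbell, square and pentagon relations. The cluster braid group is the subgroup of a vertex group generated by the double mutations, which are called local twists.

\begin{cor}
\label{cbr}
The cluster braid group of $Q_{m,l}$ is the quotient of $\Pi$ by a central subgroup.
\end{cor}

\begin{proof}
By~\cite[Section 2.4]{KQ}, local twists satisfy the Artin relations and transform by~\eqref{rule}. So the cluster braid group is a quotient of $B(Q)$.

Conversely, assign to each forward mutation the isomorphism~\eqref{rule}. A local twist then acts as conjugation by the corresponding generator. If the relations of the groupoid are respected, the map $B(Q)\to\operatorname{Inn}B(Q)$ factors through the cluster braid group, and the corollary follows from Theorem~\ref{main}. The dumbbell and square relations are immediate.

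For the pentagon, let $b_{ij}=1$, and put $a=\sigma_i$, $b=\sigma_j$, $c=bab^{-1}$. The mutation sequences $(i,j)$ and $(j,i,j)$ take $(a,b)$ to $(a,b)$ and $(b,a)$ respectively, as required. They conjugate any other generator $\sigma_q$ by the following elements, where $x=b_{qi}$ and $y=b_{qj}$:
$$\begin{array}{c|ccccc}
 &x,y>0&x<0<y&x,y<0&0<x<-y&0<-y<x\\ \hline
(i,j)&ba&b&e&a&ba\\
(j,i,j)&cb&b&e&a&ac
\end{array}$$
These agree, since $ba=cb=ac$. The boundary cases follow from the adjacent ones by (B1).
\end{proof}

\subsection{Reflections and torsion}

The group $\Pi$ acts on the Milnor lattice of the surface singularity $x^2+w^m+z^l$, and the $t_i$ act as reflections in a basis of vanishing cycles. This action factors through $G(Q_{m,l})$. By~\eqref{rule}, the generators of every seed also act as reflections in a basis of vanishing cycles. For finite type, the next statement is due to~\cite{FeTu2}.

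\begin{cor}
\label{torsion}
Let $Q$ be mutation-equivalent to $Q_{m,l}$, and let $\tilde G(Q)$ be its Coxeter group, with label $\infty$ on multiple arrows. Then the kernel of $\tilde G(Q)\to G(Q)$ is torsion-free.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the reflections attached to $Q$ satisfy its Artin relations. Their vectors are linearly independent. So two of the vectors are orthogonal if the vertices are not joined, and have product $\pm1$ if the vertices are joined by a single arrow.

The diagram of a finite standard parabolic subgroup is a forest. After changing signs, its vectors therefore form a simple system of the corresponding root system, and the subgroup acts faithfully. Every torsion element of $\tilde G(Q)$ is conjugate into such a subgroup.
\end{proof}

\subsection{Surfaces in higher rank}

The mutation class of $Q_{m,m(r-1)}$ is that of the Fock--Goncharov quiver for $\mathrm{SL}_m$ on a disc with $2r$ marked points~\cite{Fr}. For $m=2$ this is the quiver of a triangulation. So Theorem~\ref{main} includes the higher rank version of the construction of~\cite{FeTu1,FeSTu} for these discs, with invariance under all mutations and not only under flips.

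\subsection{Open questions}

We do not know whether the central subgroup in Corollary~\ref{cbr} is trivial. We also do not treat other positive braids, or higher rank quivers on other surfaces. Theorem~\ref{cg} and the constructions of Sections~\ref{twists}--\ref{surgery} apply to all plabic fences, but one would need substitutes for the space $U$ and for Theorem~\ref{lonne}.

\subsection{Example}

The quiver $Q_{3,7}$ of $\mathrm{Gr}(3,10)$ is mutation-infinite. It has $12$ vertices, $21$ arrows and $10$ triangles. The group $G(Q_{3,7})$ is obtained from the Coxeter group of this graph by adding $10$ cycle relations. It maps onto the monodromy group of Arnold's exceptional singularity $E_{12}$, and so is infinite. By Corollary~\ref{torsion}, it is the quotient of the Coxeter group of every quiver in the class by a torsion-free normal subgroup.

\end{document}
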